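\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{reduction}[theorem]{Reduction}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title[Self-complementary non-Cayley graphs]{On the orders of self-complementary vertex-transitive non-Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is self-complementary if it is isomorphic to its complement. Li and Praeger showed that a self-complementary vertex-transitive graph need not be a Cayley graph; their smallest example has $2025$ vertices.

We answer the question of how small such a graph can be: the least order is $81$. We also prove that every self-complementary vertex-transitive graph of square-free order is a circulant, and that non-Cayley examples of cube-free order exist. Finally, we disprove the conjecture of Li and Rao that self-complementary metacirculants are Cayley graphs.
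\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a finite simple graph. A \textit{complementing map} of $\Gamma$ is an isomorphism from $\Gamma$ to its complement, and $\Gamma$ is \textit{self-complementary} if it has one. A self-complementary vertex-transitive graph will be called an \textit{SCVT-graph}. Recall that $\Gamma$ is a \textit{Cayley graph} if $\Aut(\Gamma)$ has a regular subgroup, and a \textit{circulant} if this subgroup can be taken cyclic. Following~\cite{AP}, $\Gamma$ is a \textit{metacirculant} if it has a semiregular automorphism $\rho$, with $m$ cycles say, and an automorphism $\sigma$ that normalises $\langle\rho\rangle$, permutes these cycles transitively, and is such that $\sigma^m$ fixes a vertex. Some authors only ask for a transitive metacyclic group of automorphisms, which is a weaker condition.

Call $n$ \textit{admissible} if, for every prime $p$, the largest power of $p$ dividing $n$ is $1$ modulo $4$. By theorems of S.~B.~Rao~\cite{SBR} and Muzychuk~\cite{Muz99}, the admissible integers are exactly the orders of SCVT-graphs. The first SCVT-graphs known not to be Cayley graphs were found by Li and Praeger~\cite{LP01}. They come from insoluble groups in product action, and the smallest has order $45^2$. In the other direction, vertex-transitive graphs of order $p$, $p^2$ or $p^3$ are Cayley graphs~\cite{Mar}, and Li and Rao~\cite{LR} proved the same for SCVT-graphs whose order is a product of two primes. Li and Rao asked for the least order of a non-Cayley SCVT-graph, and conjectured that all self-complementary metacirculants are Cayley graphs; see~\cite{LRS,Rao} for related work. We settle both problems, and we pass from two distinct primes to any number of them.

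\begin{theorem}\label{thm:81}
The least order of a non-Cayley SCVT-graph is $81$. Moreover, there is a non-Cayley SCVT-graph of every admissible order divisible by the fourth power of a prime.
\end{theorem}

\begin{theorem}\label{thm:sf}
Every SCVT-graph of square-free order is a circulant. On the other hand, for every prime $q\equiv1\pmod 8$ there is a non-Cayley SCVT-graph of order $q^2(q^2+1)/2$. In particular, there is one of the cube-free order $5\cdot17^2\cdot29$.
\end{theorem}

\begin{theorem}\label{thm:meta}
For every prime $p\equiv1\pmod4$ there is a self-complementary metacirculant of order $p^8$ that is not a Cayley graph.
\end{theorem}

Isomorphic circulants of square-free order are related by a multiplier~\cite{Muz95}. Theorem~\ref{thm:sf} therefore classifies the SCVT-graphs of square-free order $n$: they are the graphs $\Cay(\Z/n,S)$ such that $S=-S$ and, for some unit $m$, the sets $S$ and $mS$ partition the non-zero residues. We do not determine in general which orders, neither square-free nor divisible by a fourth power, admit non-Cayley examples. No computer calculation is needed, and the classification of finite simple groups enters only through Theorem~\ref{glps}.

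Sections~\ref{sec:basic} and~\ref{sec:red} collect our tools and reduce the positive results to groups of odd order. Section~\ref{sec:sf} deals with square-free orders and Section~\ref{sec:small} with orders below $81$. The three families of non-Cayley graphs are built in Sections~\ref{sec:I}--\ref{sec:III}.

\section{Basic tools}\label{sec:basic}
Let $\widehat A(\Gamma)$ be the group formed by the automorphisms and the complementing maps of $\Gamma$. A complementing map fixes no unordered pair of vertices, and a suitable odd power of it is a complementing map $g$ of $2$-power order. Apart from at most one fixed point, all cycles of such a $g$ have length divisible by $4$. An SCVT-graph has odd order, so in that case $g^2$ has exactly one fixed point.

\begin{theorem}[Guralnick, Li, Praeger and Saxl~\cite{GLPS}]\label{glps}
Let $\Gamma$ be an SCVT-graph of order $n>1$ with $\widehat A(\Gamma)$ primitive. Then either $\widehat A(\Gamma)$ is an affine group, or $n=(q^2(q^2+1)/2)^\ell$ with $q$ an odd prime power and $\ell\geq2$.
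\end{theorem}

In the lexicographic product $X[Y]$, each vertex of $X$ is replaced by a copy of $Y$, called a \textit{fibre}. If $Y$ and its complement are connected, in particular if $Y$ is self-complementary, then every automorphism of $X[Y]$ permutes the fibres~\cite{Sab}.

\begin{lemma}\label{lex}
If there is a non-Cayley SCVT-graph $Y$ of order $n$, and $m$ is admissible, then there is a non-Cayley SCVT-graph of order $mn$.
\end{lemma}
\begin{proof}
Take $X[Y]$ with $X$ an SCVT-graph of order $m$. In a regular group of automorphisms, the stabiliser of a fibre would act regularly on $Y$.
\end{proof}

We write $\Gamma_0\mathbin\triangle\Sigma$ for the graph whose edge set is the symmetric difference of the edge sets of $\Gamma_0$ and $\Sigma$.

\begin{lemma}\label{sparse}
Let $\Gamma_0=X[Y]$, where $X$ is an SCVT-graph and $Y$ has order $b$. Let $\Sigma$ be a graph on the same vertices, with all valencies less than $b/4$ and no edge inside a fibre. Then every automorphism of $\Gamma_0\mathbin\triangle\Sigma$ permutes the fibres and preserves both $\Gamma_0$ and $\Sigma$.
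\end{lemma}
\begin{proof}
Say that a vertex \textit{separates} two other vertices if it is adjacent to exactly one of them, and call two vertices \textit{twins} if nothing separates them. If $X$ had twins, a vertex $x$ would have both an adjacent twin $y$ and a non-adjacent twin $z$. Then $y\sim z$, so $z$ would separate $x$ and $y$. Hence $X$ has no twins. As $X$ is regular, any two of its vertices are separated by at least two vertices.

In $\Gamma_0\mathbin\triangle\Sigma$, two vertices are thus separated by fewer than $3b/2$ vertices if they lie in the same fibre, and by more than $3b/2$ otherwise. So the fibres are permuted. Between two fibres, the edges of $\Sigma$ are whichever of the edges and the non-edges are in the minority.
\end{proof}

\section{Notation and reduction to groups of odd order}\label{sec:red}
Permutations act on the right. An \textit{odd pair} on a set $\Omega$ is a pair $(K,g)$, where $K$ is a transitive soluble group of odd order, $g$ is a permutation of $2$-power order normalising $K$, and $g^2$ has exactly one fixed point.

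\begin{reduction}\label{red}
Let $\Gamma$ be an SCVT-graph whose order $n>1$ is square-free or divides $45$. Then there is an odd pair $(K,g)$ on its vertices with $K\leq\Aut(\Gamma)$.
\end{reduction}
\begin{proof}
We first show, by induction and using the quotient construction of~\cite{LP03}, that $\widehat A=\widehat A(\Gamma)$ is soluble. If $\widehat A$ is primitive, then by Theorem~\ref{glps} it lies in $\AGL_1(n)$ with $n$ prime, or in $\AGL_2(3)$.

Otherwise, let $B$ be a non-trivial proper block. The subgraph induced on $B$ is an SCVT-graph, so $\widehat A_B$ induces a soluble group on $B$. No complementing map fixes an unordered pair of translates of $B$: otherwise one of $2$-power order would stabilise a set of size $2|B|\equiv2\pmod4$. Hence the complementing maps interchange the $\Aut(\Gamma)$-orbits on such pairs two by two. Choosing one orbit from each couple gives an SCVT-graph $\Gamma'$ on the translates of $B$, and the group induced by $\widehat A$ lies in the soluble group $\widehat A(\Gamma')$. Thus $\widehat A$ is soluble.

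Let $K$ be a Hall $2'$-subgroup of $\Aut(\Gamma)$. It is transitive because $n$ is odd. By the Frattini argument it is normalised by a complementing map, and hence by one of $2$-power order.
\end{proof}

Given an odd pair $(K,g)$, we set $G:=K\langle g\rangle$ and write $\alpha$ for the fixed point of $g^2$, which is also the only fixed point of $g$. From now on a \textit{block} is a block of $G$ containing $\alpha$, and $\Omega/B$ is the set of translates of the block $B$. As blocks have odd size, $(K,g)$ induces odd pairs on $B$ and on $\Omega/B$. By coprime action, the setwise stabiliser $K_B$ equals $C_{K_B}(g)[K_B,g]$. The first factor fixes $\alpha$, and so
\begin{equation}\label{comm}
[K_B,g]\ \text{ is transitive on }B.
\end{equation}

\section{Square-free orders}\label{sec:sf}
In this section $(K,g)$ is an odd pair on a set $\Omega$ of square-free size $n$, and $\pi$ is the set of prime divisors of $n$. We shall find a regular cyclic group preserving every orbit of $K$ on $\Omega\times\Omega$. By Reduction~\ref{red}, this proves the first assertion of Theorem~\ref{thm:sf}.

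The first lemma compares points through their stabilisers in a normal $p$-subgroup, a technique used for the Cayley isomorphism problem in~\cite{Dob,DMS}.

\begin{lemma}\label{blocks}
For each $p\in\pi$ there are blocks $B_p\subset E_p$ with $|E_p|=p|B_p|$ such that
\begin{enumerate}
\item[(i)] $p$ divides $|y^{K_\alpha}|$ for every $y\notin E_p$;
\item[(ii)] $B_p$ contains every block of size coprime to $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_p$ be maximal among the blocks of size coprime to $p$, and use bars for the action on $\bar\Omega:=\Omega/B_p$. Every block of $\bar G$ other than $\{\bar\alpha\}$ has size divisible by $p$. The image $H$ of $K_\alpha$ has index coprime to $p$ in $\bar K_{\bar\alpha}$.

For a block $D\neq\{\bar\alpha\}$ of $\bar G$, let $G(D)$ be the group induced on $D$ by its stabiliser, and let $N(D)$ be the Fitting subgroup of $G(D)$. A non-trivial normal $q$-subgroup of $G(D)$, with $q$ prime, yields a block of size $q$. Hence $N(D)$ is a $p$-group with orbits of size $p$, and so it is elementary abelian. Let $F$ be the $N(\bar\Omega)$-orbit of $\bar\alpha$. If $F'$ is any block of size $p$, the orbit of $\bar\alpha$ under $\bar G_{F'}N(\bar\Omega)$ is a block of $p$-power size containing $F\cup F'$; thus $F'=F$. The orbits of every $N(D)$ are therefore translates of $F$.

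Let $y\in\bar\Omega\setminus F$, let $D$ be the smallest block containing $y$, and put $N:=N(D)$. Note that $|D|>p$. The set $\{x\in D\mid N_x=N_{\bar\alpha}\}$ is a block. Suppose it equals $D$. Then $|N|=p$ and, since $N$ is self-centralising, $|G(D):N|$ divides $p-1$. Hence $G(D)_{\bar\alpha}$ lies in a Hall $p'$-subgroup of $G(D)$. This gives a block of size $|D|/p$, a contradiction.

So this block is smaller than $D$, whence $N_y\neq N_{\bar\alpha}$ and $N_{\bar\alpha}$ is transitive on $y^N$. Now $N_{\bar\alpha}$ is a normal $p$-subgroup of the group induced by $\bar K_{\bar\alpha}$ on $D$, so it lies in the group induced by $H$. We conclude that every $H$-orbit outside $F$ is a union of translates of $F$. This proves~(i), with $E_p$ the preimage of $F$.

Let $C$ be a block of $G$ of size coprime to $p$. Its image $\bar C$ is a $K_C$-orbit, is $H$-invariant, and has size dividing $|C|$. If $\bar C\not\subseteq F$, then $\bar C$ contains a translate of $F$ and so is a union of such translates, which is impossible. Hence $K_C$ induces on $F$ an intransitive subgroup of $\AGL_1(p)$. If this subgroup is non-trivial, it has a unique fixed point, which is fixed by $g$ and so equals $\bar\alpha$. In either case $\bar C=\{\bar\alpha\}$, proving~(ii).
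\end{proof}

By~(ii), a block $C$ lies in the intersection of the $B_p$ with $p\nmid|C|$. The size of this intersection divides $|C|$, so the two are equal. In particular, for blocks $C$ and $C'$,
\begin{equation}\label{div}
C\subseteq C'\quad\text{if and only if}\quad|C|\text{ divides }|C'|.
\end{equation}
Let $A(p)$ be the set of prime divisors of $n/|E_p|$, and call $I\subseteq\pi$ \textit{closed} if $A(p)\subseteq I$ for all $p\in I$. We have $p\notin A(p)$. If $q\in A(p)$, then $E_p\subseteq B_q$, and so $A(q)\cup\{q\}\subseteq A(p)$. Thus the relation $q\in A(p)$ is a strict partial order, and each $A(p)$ is closed.

We now introduce coordinates, as for the generalised wreath products of~\cite{BPRS}. Label the $p$ translates of $B_p$ inside $E_p$ by $\F_p$, so that $B_p$ has label $0$ and the soluble group $G_{E_p}$ acts by affine maps. Carry these labels to every other translate of $E_p$ by an element of $G$. For $x\in\Omega$, let $x_p$ be the label of the translate of $B_p$ containing $x$.

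Since $E_p=\bigcap_{q\in A(p)}B_q$, induction on $|A(p)|$ shows that $x$ and $y$ lie in the same translate of $E_p$ exactly when $x_q=y_q$ for all $q\in A(p)$. Since $\bigcap_pB_p=\{\alpha\}$, the map $x\mapsto(x_p)_p$ identifies $\Omega$ with the cyclic group $\prod_{p\in\pi}\F_p$, and $\alpha$ with $0$. Each $h\in G$ acts by
\begin{equation}\label{affine}
(x^h)_p=a_p(h,x)\,x_p+b_p(h,x),
\end{equation}
where $a_p(h,x)$ and $b_p(h,x)$ depend on $x$ only through its coordinates in $A(p)$. Set
$$U:=\prod_{p\in\pi}\F_p^*,\qquad a(h,x):=(a_p(h,x))_p\in U,\qquad M:=\{a(k,0)\mid k\in K_\alpha\}.$$
We have $a(hh',x)=a(h,x)a(h',x^h)$, so $M$ is a subgroup of $U$. All of this remains valid, with the same $M$, if the labels in each translate of $E_p$ are multiplied by a non-zero scalar depending on that translate.

\begin{lemma}\label{orbits}
Let $y\in\Omega$ and $I(y):=\{p\in\pi\mid y\in E_p\}$. If $m\in M$ and $y'_p=m_py_p$ for every $p\in I(y)$, then $y'\in y^{K_\alpha}$.
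\end{lemma}
\begin{proof}
Replacing $y$ by $y^k$, where $k\in K_\alpha$ and $a(k,0)=m$, we may assume that $m=1$. Put $I:=I(y)$ and $D:=\bigcap_{p\in I}E_p$. For $p\in I$, the map $h\mapsto a_p(h,0)$ is a homomorphism on $G_D$. Let $K^0$ be the intersection of $K_D$ with the kernels of these homomorphisms. Then $[K_D,g]\leq K^0$, so $G^0:=K^0\langle g\rangle$ is normal in $G_D$, and by~\eqref{comm} $(K^0,g)$ induces an odd pair on $D$.

The group $G_\alpha$ permutes the blocks of $G^0$, and by~\eqref{div} these are determined by their sizes. So they are $G_\alpha$-invariant and, as $G_D=G_\alpha K^0$, they are blocks of $G$.

Let $p\in\pi\setminus I$. Since $y\in D\setminus B_p$, the prime $p$ divides $|D|$. Let $B_p^0\subset E^0_p$ be given by Lemma~\ref{blocks} for $(K^0,g)$. Then $B_p^0\subseteq B_p$, and so $E_p^0\subseteq E_p$ by~\eqref{div}. Thus $y\notin E_p^0$, and $p$ divides $|y^{K^0_\alpha}|$. On the other hand, by~\eqref{affine} this orbit consists of points agreeing with $y$ on $I$. There are only $\prod_{p\in\pi\setminus I}p$ such points, so the orbit contains them all.
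\end{proof}

\begin{lemma}\label{untwist}
The labels can be rescaled so that $a(k,x)\in M$ for all $k\in K$ and $x\in\Omega$.
\end{lemma}
\begin{proof}
In this proof we write $U=\bigoplus_pU_p$ additively, where $U_p=\F_p^*$. Let $\mathcal F(J,L)$ denote the group of functions from $\Omega$ to an abelian group $L$ that depend only on the coordinates in $J$. It is $G$-invariant when $J$ is closed. Let $\mathcal B$ be the $G$-invariant group of all functions $x\mapsto\sum_pu_p(x)+M$ with $u_p\in\mathcal F(A(p),U_p)$.

The rule $f(0^k):=a(k,0)+M$, for $k\in K$, defines a function $f:\Omega\to U/M$. For $k\in K$ and $x\in\Omega$ we have
$$f(x^k)-f(x)=a(k,x)+M,\qquad f(x^g)-f(x)=a(g,x)-a(g,0)+M.$$
Hence $f\circ h-f\in\mathcal B$ for every $h\in G$. It suffices to prove that $f\in\mathcal B$. Indeed, if $f=u+M$ with $u=\sum_pu_p$, then dividing each label $x_p$ by the scalar $u_p(x)$ replaces $a(k,x)$ by $a(k,x)+u(x)-u(x^k)$, which lies in $M$.

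By inclusion--exclusion, $f$ is uniquely a sum $\sum_{J\subseteq\pi}f_J$, where $f_J$ depends only on the coordinates in $J$ and vanishes whenever one of these is $0$. Let $U(J)$ be the image in $U/M$ of the sum of those $U_p$ with $J\subseteq A(p)$. If each $f_J$ has values in $U(J)$, then $f\in\mathcal B$.

Suppose this fails for some $J$, chosen so that its closure $I:=J\cup\bigcup_{p\in J}A(p)$ is maximal. Then $J\neq\emptyset$ and $U(I)=U(J)$. Put $I_0:=I\setminus\bigcup_{p\in I}A(p)$. This is a non-empty subset of $J$ with closure $I$, and $I\setminus I_0$ is closed. From now on we take values in $L:=(U/M)/U(I)$, so that $f_J\neq0$.

Let $\mathcal N$ be the sum of the groups $\mathcal F(I',L)$ over all closed sets $I'\not\supseteq I$. It is $G$-invariant and contains the image of $\mathcal B$. Consider a set $J'\not\subseteq I$, with closure $I'$. If $I'\not\supseteq I$, then $f_{J'}\in\mathcal N$. Otherwise $I'$ properly contains $I$ and $U(I')\leq U(I)$, so $f_{J'}=0$ by maximality. Therefore $f':=\sum_{J'\subseteq I}f_{J'}$ is congruent to $f$ modulo $\mathcal N$, and $f'\circ h-f'\in\mathcal N$ for all $h\in G$.

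Let $\partial_p\phi(x):=\phi(x+e_p)-\phi(x)$, where $e_p$ is the unit vector in coordinate $p$, and let $\partial:=\prod_{p\in I_0}\partial_p$. A closed set not containing $I$ misses a prime of $I_0$, so $\partial$ annihilates $\mathcal N$. Thus
\begin{equation}\label{partial}
\partial(f'\circ h)=\partial f'\quad\text{for all }h\in G.
\end{equation}
View $f'$ as a function on $\prod_{p\in I}\F_p$, and cut this set into \textit{boxes} by fixing the coordinates in $I\setminus I_0$. The group $G$ permutes the boxes transitively, acting on each coordinate in $I_0$ separately by an affine map. Call a function on a box \textit{degenerate} if it is a sum of functions each independent of some coordinate in $I_0$. By telescoping and inclusion--exclusion, this is equivalent to being annihilated by $\partial$.

Let $X$ be the box containing $0$. Its preimage in $\Omega$ is a block, so by~\eqref{comm} every translation of $X$ is induced by an element of $K$. By~\eqref{partial}, $\partial f'$ takes a constant value $c$ on $X$. Summing in the direction $e_p$ gives $pc=0$ for each $p\in I_0$. Hence $c=0$ if $|I_0|\geq2$. If $I_0=\{p\}$, then $g$ acts on $X$ as multiplication by some $\gamma\neq1$ in $\F_p$. Now~\eqref{partial} gives $\gamma c=c$, and again $c=0$.

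So $f'$ is degenerate on $X$. By~\eqref{partial} the same holds for every $f'\circ h$, and so $f'$ is degenerate on every box. Thus $f'$ is a sum of functions each independent of a coordinate in $J$. This forces $f_J=0$, a contradiction.
\end{proof}

To finish, choose the labels as in Lemma~\ref{untwist}. Let $x,y\in\Omega$ and take $k\in K$ with $x^k=0$. If $p\in I(y-x)$, then $x$ and $y$ agree on $A(p)$, and~\eqref{affine} gives $(y^k)_p=a_p(k,x)(y_p-x_p)$. Since $a(k,x)\in M$, Lemma~\ref{orbits} yields $y^k\in(y-x)^{K_\alpha}$. Hence $(x,y)$ and $(0,y-x)$ lie in the same $K$-orbit. The translations of the cyclic group $\Omega$ therefore preserve every $K$-orbit on $\Omega\times\Omega$, as required.

\section{Small orders: $n<81$}\label{sec:small}
\begin{lemma}\label{small}
Every SCVT-graph $\Gamma$ of order less than $81$ is a Cayley graph.
\end{lemma}
\begin{proof}
An admissible $n$ with $1<n<81$ is a prime, the square of a prime, $45$ or $65$. By~\cite{Mar} and Section~\ref{sec:sf}, only $n=45$ remains. Let $(K,g)$ be as in Reduction~\ref{red}. The soluble group $G$ is imprimitive, and its blocks have size $1$ modulo $4$. So there is a block $B$ of size $r\in\{5,9\}$.

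In an odd pair of degree $5$ or $9$, the group of odd order is regular and elementary abelian. This is clear in degree $5$. In degree $9$ there are no blocks of size $3$, so the pair generates a primitive subgroup of $\AGL_2(3)$; and an irreducible subgroup of $\GL_2(3)$ has no non-trivial normal $3$-subgroup. It follows that the kernel $N$ of $K$ on $\Omega/B$ is elementary abelian and transitive on $B$, and that $K=N\rtimes Q$ for a $g$-invariant Sylow subgroup $Q$ of order $45/r$. Let $N_0$ be the kernel of $N$ on $B$.

We claim that, for each $u\in Q$, either $N_0^u=N_0$ or $N_0N_0^u=N$. Suppose not. Then $r=9$ and $L:=N_0N_0^u$ has index $3$ in $N$. As $g^2$ fixes only one point of $B$ and only one point of $\Omega/B$, the element $g$ is irreducible on $N/N_0$, and $g^2$ inverts $Q$. Some $Q$-conjugate of $g^2$ interchanges $B$ and $B^u$, and hence normalises $L$. Its square is $g^4$, which therefore centralises $N/L$. By irreducibility $g^4$ centralises $N/N_0$, and so $g^2$ inverts $N/N_0$. Consequently
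$$L=L^{g^2}=N_0N_0^{u^{-1}}=L^{u^{-1}}.$$
So $L$ is the product of all $Q$-conjugates of $N_0$, and is $g$-invariant. This contradicts irreducibility and proves the claim.

For $\nu\in N$, let $\hat\nu$ be the permutation acting on $B^u$ as $\nu^u$, for every $u\in Q$. These permutations commute with $Q$, and together with $Q$ they generate a regular group. To see that $\hat\nu\in\Aut(\Gamma)$, it is enough to show that $\hat\nu$ agrees with an element of $N$ on each $B\cup B^u$. This is immediate if $N_0N_0^u=N$. If $N_0^u=N_0$, then $u$ centralises $N/N_0$, because $45/r$ is coprime to $|\Aut(N/N_0)|$. In that case $\hat\nu$ agrees with $\nu$ on $B\cup B^u$.
\end{proof}

\section{Construction I: order $p^4$}\label{sec:I}
Let $p$ be an odd prime. We construct a non-Cayley SCVT-graph of order $p^4$. Together with Lemmas~\ref{lex} and~\ref{small}, this proves Theorem~\ref{thm:81}. Without self-complementarity, non-Cayley vertex-transitive graphs of this order are due to McKay and Praeger~\cite{MP}.

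In the free nilpotent group of class $3$ on $x,y$, the derived subgroup is free abelian on $c:=[x,y]$, $[c,x]$ and $[c,y]$. Factor out the $p$th powers of this subgroup. Then $[x^p,y]=c^p[c,x]^{p(p-1)/2}=1$, so $x^p$ is central, and likewise $y^p$. Factoring out $\langle x^p,y^p\rangle$ leaves a group $P$ of order $p^5$. Here $P'=\langle c\rangle\times Z$, where $Z:=\langle[c,x],[c,y]\rangle$ is central. Both $Z$ and $V:=P/P'$ are $2$-dimensional over $\F_p$, and we write them additively.

Let $g$ be the automorphism of $P$, of order $4$, with $x\mapsto y\mapsto x^{-1}$. It centralises $P'/Z$, so it fixes some $h\in P'\setminus Z$. The map $\eta:V\to Z$ with $\eta(aP')=[h,a^{-1}]$ is an isomorphism commuting with $g$, and $g^2=-1$ on $V$.

Let $\Omega$ be the set of right cosets of $H:=\langle h\rangle$. Both $P$ and $g$ act on $\Omega$, and $P$ is faithful because $H$ is not normal. The $Z$-orbits $\Omega_v$ are regular and are indexed by $v\in V$. The element $h$ acts on $\Omega_v$ as translation by $\eta(v)$. Identify each $\Omega_v$ with $Z$. For $v\neq v'$, the group $P'$ then has $p$ orbits on $\Omega_v\times\Omega_{v'}$, the orbit of $(z,z')$ being determined by $z'-z$ modulo $\langle\eta(v'-v)\rangle$. We say that such a pair has \textit{type} $\pm(v'-v)$. So $P$ has $p$ orbits on the unordered pairs of each type.

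Form $S\subseteq V$ by taking either $\pm d$ or $\pm d^g$ from each orbit $\{\pm d,\pm d^g\}$ of $\langle g\rangle$ on $V\setminus\{0\}$. If $g$ has an eigenbasis $e_1,e_2$, we arrange that $e_1,e_2\in S$ and $e_1+e_2\notin S$. No element of order $p$ in $\GL(V)$ preserves $S$. For if $S$ is invariant under the transvections with axis $\ell$, then it is also invariant under those with axis $\ell^g$. When $\ell\neq\ell^g$ these generate $\mathrm{SL}(V)$, which is transitive on $V\setminus\{0\}$; and the case $\ell=\ell^g$ is excluded by our choice.

For each pair $\pm d$ in $S$, choose a $g^2$-invariant $P$-orbit $O_d$ of unordered pairs of type $\pm d$. One exists because $p$ is odd. The edges of our graph $\Gamma$ are
\begin{itemize}
\item the pairs inside a set $\Omega_v$ whose difference lies in $\eta(S)$;
\item the pairs in $O_d$, for $d\in S$;
\item the pairs of type $\pm d^g$ that are not in $O_d^g$, for $d\in S$.
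\end{itemize}
By construction, $P\leq\Aut(\Gamma)$ and $g$ is a complementing map.

\begin{lemma}
The group $P$ is a Sylow $p$-subgroup of $\Aut(\Gamma)$, and $\Gamma$ is not a Cayley graph.
\end{lemma}
\begin{proof}
If $P$ is not a Sylow subgroup, then it is normalised by a $p$-element $k\in\Aut(\Gamma)\setminus P$ fixing the vertex $H$. This element normalises $H$, hence centralises $h$, and hence commutes with $\eta$. It preserves $\eta(S)$, so it centralises $Z$ and therefore $V$. Thus $k$ acts on each $\Omega_v$ as translation by some $f(v)\in Z$, with $f(0)=0$.

For $v\neq v'$, either the edges or the non-edges between $\Omega_v$ and $\Omega_{v'}$ form a single $P'$-orbit. So $f(v')-f(v)\in\langle\eta(v'-v)\rangle$. Taking $v'=0$ gives $f(v)=\lambda_v\eta(v)$ with $\lambda_v\in\F_p$, and then $\lambda_v=\lambda_{v'}$ whenever $v$ and $v'$ are independent. Hence $f$ is a multiple of $\eta$, that is, $k\in H$. This is a contradiction.

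A regular subgroup of $\Aut(\Gamma)$ would thus be conjugate to a subgroup of index $p$ in $P$. Every such subgroup contains $P'\geq H$, and so is not regular.
\end{proof}

\section{Construction II: order $q^2(q^2+1)/2$}\label{sec:II}
Here we complete the proof of Theorem~\ref{thm:sf}. Let $q\equiv1\pmod8$ be prime and let $V:=\F_{q^4}$. Write $V=\F_q(\tau)$, where $\tau^4$ is a non-square of $\F_q$. Then $\tau^q=i\tau$, where $i\in\F_q$ and $i^2=-1$. The element $\zeta:=(1+\tau)/(1-\tau)$ satisfies $\zeta^{q^2}=\zeta^{-1}$. Replacing $\tau$ by $\tau^{-1}$ changes the sign of $\zeta$, so we may assume that $C:=\langle\zeta\rangle$ has odd order $m>1$ dividing $(q^2+1)/2$. All prime divisors of $(q^2+1)/2$ are $1$ modulo $4$. By Lemma~\ref{lex}, it therefore suffices to find an example of order $mq^2$.

Put $W:=\F_q+\F_q\tau$ and $\Omega:=\{(u,A)\mid u\in C,\ A\in V/uW\}$. The \textit{fibres} of $\Omega$ are given by the first coordinate. The maps $(u,A)\mapsto(u'u,u'A+v)$, with $u'\in C$ and $v\in V$, form a transitive group $K$. Choose $\omega\in\F_q^*$ of order $8$, and let
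$$g:(u,A)\mapsto(u^q,\omega A^q).$$
Then $g$ normalises $K$. Its non-trivial cycles on $C$ have length $4$, and $g^2$ inverts $C$. On $V/W$ we have $g^4=-1$, so the non-trivial cycles there have length $8$. Taking alternate elements of these cycles as connection sets, we obtain Cayley graphs $X$ on $C$ and $Y$ on $V/W$, both complemented by $g$. Using $C$ to copy $Y$ to every fibre gives a $K$-invariant graph $\Gamma_0\cong X[Y]$ on $\Omega$, complemented by $g$.

The four elements $\zeta_j:=\zeta^{q^j}=(1+i^j\tau)/(1-i^j\tau)$, for $0\leq j\leq3$, are distinct and form an inverse-closed set. They define a $4$-valent Cayley graph $\Delta$ on $C$. Let $\Sigma$ join $(u,A)$ to $(u',A')$ when $u$ and $u'$ are adjacent in $\Delta$ and $A\cap A'\neq\emptyset$. Both $K$ and $g$ preserve $\Sigma$, so $\Gamma:=\Gamma_0\mathbin\triangle\Sigma$ is an SCVT-graph.

\begin{lemma}
The graph $\Gamma$ is not a Cayley graph.
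\end{lemma}
\begin{proof}
We have $1+i^j\tau\in W\cap\zeta_jW$. Also $\zeta_j=-1+2/(1-i^j\tau)$ is, modulo $W$, a non-zero multiple of $\tau^2+i^j\tau^3$. Hence the spaces $(W+\zeta_jW)/W$ are four distinct lines of $V/W$. It follows that, over each edge of $\Delta$, the graph $\Sigma$ consists of $q$ copies of $K_{q,q}$, and that the four edges at a vertex of $\Delta$ give four different partitions of its fibre. The valency of $\Sigma$ is $4q$, which is less than $q^2/4$ as $q\geq17$. So Lemma~\ref{sparse} applies.

Suppose that $T\leq\Aut(\Gamma)$ is regular. The stabiliser $Q$ in $T$ of a fibre is a Sylow $q$-subgroup, of order $q^2$. If $Q$ has $d$ conjugates, then $d$ and $(q^2+1)/d$ are both $1$ modulo $q$, and the latter exceeds $1$. Hence $d=1$, and $Q$ is regular on every fibre. As $m$ is coprime to $|\Aut(Q)|$, the group $Q$ is central in $T$.

Label each edge of $\Delta$ by the kernel of the action of $Q$ on the $q$ copies of $K_{q,q}$ above it. The orbits of this kernel on either fibre form the corresponding partition. So the four edges at a vertex have four different labels. As $T$ preserves labels and is transitive on fibres, the same four labels occur at every vertex. The edges with one given label then form a perfect matching of $\Delta$, which is impossible because $m$ is odd.
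\end{proof}

\section{Construction III: metacirculants of order $p^8$}\label{sec:III}
We now prove Theorem~\ref{thm:meta}. Let $p\equiv1\pmod4$ be prime, let $\Z_p$ be the ring of $p$-adic integers, and take $i\in\Z_p$ with $i^2=-1$. A non-zero residue $p^jm$, with $m$ a unit, has \textit{valuation} $j$ and \textit{leading digit} $m\bmod p$. Choose $S\subset\F_p^*$ with $iS=\F_p^*\setminus S$, and set
$$\Omega:=\Z/p^5\times\Z/p^3,\qquad g:(s,t)\mapsto(is,-it).$$
In the graph $\Gamma_0$, join distinct vertices $(s,t)$ and $(s',t')$ when the leading digit of $t'-t$, or of $s'-s$ if $t=t'$, lies in $S$. Reading the base $p$ digits of $t$ and then those of $s$, starting from the units digit, we see that $\Gamma_0$ is the lexicographic product of eight copies of $\Cay(\F_p,S)$. It is complemented by $g$.

In the graph $\Sigma$, join $(s,t)$ and $(s',t')$ when $t\not\equiv t'\pmod p$ and either $s'=s$, or $s'=s+p^jm$ with $j\in\{0,1,2\}$ and
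\begin{equation}\label{sigma}
m(t'-t)\bigl(1+p^2(st+s't')\bigr)\equiv1\pmod{p^3}.
\end{equation}
This relation is symmetric and $g$-invariant. So $\Gamma:=\Gamma_0\mathbin\triangle\Sigma$ is self-complementary.

\begin{lemma}\label{ismeta}
The graph $\Gamma$ is a metacirculant.
\end{lemma}
\begin{proof}
For $s,t\in\Z_p$, put $u:=1/(1-ps)$ and $v:=-pt/(1-pt)$. These substitutions are bijections onto $1+p\Z_p$ and $p\Z_p$. Up to factors in $1+p\Z_p$, they multiply differences by $p$ and $-p$ respectively. Moreover,
$$\frac{(u'-u)(v'-v)}{(u-v)(u'-v')}=-p^2J,\quad\text{where}\quad J:=\frac{(s'-s)(t'-t)}{(1-p^2st)(1-p^2s't')}.$$
Hence the maps
$$\rho:(u,v)\mapsto(u+p,v+p),\qquad\sigma:(u,v)\mapsto\bigl((1+p)u-p,(1+p)v-p\bigr)$$
preserve $J$, as well as the valuations and leading digits of $s'-s$ and $t'-t$. Condition~\eqref{sigma} says that $J\equiv p^j\pmod{p^{j+3}}$. Thus $\rho$ and $\sigma$ induce automorphisms of $\Gamma$, where $u$ is read modulo $p^6$ and $v$ modulo $p^4$.

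The automorphism $\rho$ is semiregular, and its $p^3$ cycles are indexed by $u-v$ modulo $p^4$. Since $\sigma$ multiplies $u-v$ by $1+p$, it permutes these cycles transitively. Finally, $\rho^\sigma=\rho^{1+p}$, and $\sigma^{p^3}$ fixes the vertex with $(u,v)=(1,0)$.
\end{proof}

Let $P$ be a Sylow $p$-subgroup of $\Aut(\Gamma)$ containing $\langle\rho,\sigma\rangle$.

\begin{lemma}\label{shape}
Every $k\in P$ has the form $(s,t)\mapsto(\varphi_k(s),\theta_k(t))$. Moreover, there are $\lambda_k,\mu_k\equiv1\pmod p$ with $\lambda_k\mu_k\equiv1\pmod{p^2}$ such that
\begin{enumerate}
\item[(i)] $\varphi_k(s+d)-\varphi_k(s)\equiv\lambda_kd\pmod{p^{j+2}}$ whenever $0\leq j\leq3$ and $p^j$ divides $d$;
\item[(ii)] $\theta_k(t)=\theta_k(0)+\mu_kt-p^2\varphi_k(0)t^2$;
\item[(iii)] if $\varphi_k(s)-s$ has valuation $j\leq3$, then $\varphi_k^p(s)-s$ has valuation $j+1$.
\end{enumerate}
\end{lemma}
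\begin{proof}
Given $s,t,t'$ and $j$, condition~\eqref{sigma} determines $m$ modulo $p$, and then modulo $p^3$. So the $\Sigma$-neighbours $(s',t')$ of $(s,t)$, for a given $t'\not\equiv t\pmod p$, are as follows: $s'$ lies in one class modulo $p^3$, or in one class modulo $p^4$, or is one of the two \textit{isolated} values $s$ and $s+p^2m$. The valency of $\Sigma$ is less than $2p^5<p^7/4$. By Lemma~\ref{sparse}, $k$ preserves $\Sigma$ and $\Gamma_0$. It therefore preserves the nested partitions of $\Omega$ given by the digits.

A $p$-element fixing a vertex fixes all $p$ immediate subclasses of each class containing that vertex. So it preserves the first digit at which any other vertex differs from the fixed one. Since $\langle\rho,\sigma\rangle$ is transitive and preserves leading digits of differences, $k$ has the form $(s,t)\mapsto(\varphi_t(s),\theta(t))$, where $\theta$ and all the $\varphi_t$ preserve valuations and leading digits of differences.

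Let $t'\not\equiv t\pmod p$. Then $\varphi_{t'}$ maps the isolated values $\{s,s+p^2m\}$ to $\{\varphi_t(s),\varphi_t(s)+p^2m'\}$, where $m'\equiv m\pmod p$. As $m\not\equiv-m\pmod p$, this forces $\varphi_{t'}(s)=\varphi_t(s)$. Hence $\varphi:=\varphi_t$ is independent of $t$, and $\varphi(s+p^2m)=\varphi(s)+p^2m'$.

For fixed $t$ and $t'$, the units $m$ and $m'$ depend only on $s$ modulo $p$. By iteration, $\varphi$ is therefore affine on each class modulo $p^2$, with slope $m'/m$ modulo $p^3$. Take $(t,t')=(0,1)$ and put $\lambda_k:=(\theta(1)-\theta(0))^{-1}$. All the slopes are then $\lambda_k$ modulo $p^2$, which gives~(i) for $j=2,3$. For $j=0,1$, the edges~\eqref{sigma} give $\varphi(s+p^j)\equiv\varphi(s)+\lambda_kp^j\pmod{p^{j+2}}$, and~(i) follows by iteration.

Let $\Lambda$ be the slope on the class of $0$, and put $c:=\varphi(0)$. Taking $s=0$ in the relation $m'=\Lambda m$ gives
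$$\theta(t')-\theta(t)=\Lambda^{-1}(t'-t)\bigl(1-p^2c(t+t'+2\theta(0))\bigr)$$
whenever $t\not\equiv t'\pmod p$. Set $\mu_k:=\Lambda^{-1}(1-2p^2c\,\theta(0))$. Then $\theta(t)-\mu_kt+p^2ct^2$ takes equal values at any two such points, and so is constant. This is~(ii).

Finally, put $d:=\varphi(s)-s$. By~(i),
$$\varphi^p(s)-s\equiv(1+\lambda_k+\dots+\lambda_k^{p-1})d\equiv pd\pmod{p^{j+2}},$$
which gives~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
By Lemma~\ref{ismeta} and Sylow's theorem, it remains to show that $P$ has no regular subgroup. Suppose that $T$ is one. Let $e,f\in T$ map $(0,0)$ to $(1,0)$ and to $(0,1)$ respectively.

The elements $k\in T$ with $\varphi_k(0)=0$ form a subgroup of order $p^3$, so $f^{p^3}=1$. If $\lambda_f\not\equiv1\pmod{p^2}$, then $\varphi_f(1)-1$ has valuation $1$. Three applications of Lemma~\ref{shape}(iii) then show that $\varphi_f^{p^3}(1)-1$ has valuation $4$, a contradiction. Hence $\lambda_f\equiv\mu_f\equiv1\pmod{p^2}$, and $\varphi_f$ is the identity modulo $p^2$. By Lemma~\ref{shape}(ii),
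$$\theta_f(t)=1+\mu_ft,\qquad\theta_e(t)=\mu_et-p^2t^2.$$

Let $T_1$ be the normal subgroup of those $k\in T$ with $\varphi_k$ the identity modulo $p^2$. Then $|T_1|\leq p^6$, and $T_1$ contains $f$ and $e^{p^2}$. The element $e^{p^2}$ acts trivially on the coordinate $t$, because $\theta_e$ stabilises each class modulo $p$. It has order at least $p^3$, because $\varphi_e^{p^4}(0)$ has valuation $4$ by Lemma~\ref{shape}(iii). So $T_1$ induces on the coordinate $t$ a group of order at most $p^3$. As $\theta_f$ has order $p^3$, this group is $\langle\theta_f\rangle$, which is therefore normalised by $\theta_e$.

Thus $\theta_e(\theta_f(t))=\theta_f^r(\theta_e(t))$ for some $r$ and all $t$. Reducing modulo $p$ gives $r\equiv1\pmod p$, and so $\mu_f^r\equiv\mu_f\pmod{p^3}$. The identity now reads
$$\mu_e+\mu_e\mu_ft-p^2(1+t)^2\equiv\theta_f^r(0)+\mu_e\mu_ft-p^2t^2\pmod{p^3}.$$
It follows that $2p^2t$ is independent of $t$ modulo $p^3$. This contradiction completes the proof.
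\end{proof}

\end{document}
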